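\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,amsfonts}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\U{{\mathbb U}}
\def\V{{\mathbb V}}
\def\W{{\mathbb W}}
\def\I{{\mathbb I}}
\def\X{{\mathbb X}}
\def\Y{{\mathbb Y}}
\def\A{{\mathcal A}}
\def\B{{\mathcal B}}
\def\F{{\mathcal F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title{A commutator proof of the free Lukacs property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Szpojankowski proved that $\X+\Y$ and $(\X+\Y)^{-1/2}\X(\X+\Y)^{-1/2}$ are free when $\X$ and $\Y$ are free and have free Poisson distributions with a common jump size and total rate greater than one. We give a short, self-contained proof. On the full Fock space the quotient $\X(\X+\Y)^{-1}$ commutes with a right creation operator, and this allows us to check the definition of freeness directly.
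\end{abstract}
\maketitle

\section{Introduction}
If $X$ and $Y$ are independent Gamma variables with a common scale, then $X+Y$ and $X/(X+Y)$ are independent. By the theorem of Lukacs \cite{Lukacs}, no other positive, non-degenerate distributions behave in this way. For random matrices the corresponding distribution is the Wishart law \cite{OlkinRubin}.

In free probability it is the free Poisson, or Marchenko--Pastur, law. A characterization through conditional moments is due to Bo\.zejko and Bryc \cite{BoBr}. The property itself was established by Szpojankowski \cite{Szp}: for free $\X$ and $\Y$ having free Poisson distributions with the same jump size and with rates satisfying $\lambda+\kappa>1$, the variables
\[
\U=(\X+\Y)^{-1/2}\X(\X+\Y)^{-1/2}\qquad\text{and}\qquad\V=\X+\Y
\]
are free. His proof determines all joint cumulants of $\X$ and $\X^{-1}$, deduces that the mixed cumulants of $\U$ and $\V$ vanish when $\lambda>1$, and reaches the other parameters by analytic continuation.

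We know of two shorter proofs. The ``pocket proof'' of Szpojankowski and Weso\l{}owski \cite[Section 5]{SW20} derives the theorem from the dual Lukacs property, which is the analogous statement for the inverse map $(\U,\V)\mapsto(\X,\Y)$. That property was obtained in \cite{SW14} from the asymptotic freeness results of Capitaine and Casalis \cite{CaCa} for Wishart and Beta matrices. The work closest to ours is that of Ejsmont, Hasebe and H\c{e}\'cka-J\c{e}draszczyk \cite[Section 4]{EHH}, which treats any number of summands. They build a model in a corner of a free product of von Neumann algebras and identify its distribution by means of the Kreweras complement. In that model freeness is supplied by a theorem of Nica and Speicher on compression by a free projection \cite[Application 1.13]{NS96}. Thus both arguments obtain the freeness of $\U$ and $\V$ from another substantial freeness theorem.

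The proof given here needs no such theorem. We realize $\X$ and $\Y$ on the full Fock space in the usual way and observe that, for a suitable right creation operator $K$ and the vacuum projection $P$,
\[
K\X=\X(K-P),\qquad K\V=\V(K-P).
\]
Hence $K$ commutes with $\X\V^{-1}$. A short induction, starting from the definition of freeness, shows that $\V$ is free from the random variables which commute with $K$. No cumulants, non-crossing partitions, random matrices or compressions are used, and the cases $\lambda>1$ and $\lambda\le1$ need not be distinguished.

Several ingredients are borrowed. The Fock space realization goes back to Voiculescu \cite{Voi85} and Speicher \cite{Spe90}. The operator $K$ is a variant of Voiculescu's dual systems \cite[Section 5]{Voi98}, in which the commutator is $P$ instead of $\X P$. Proposition \ref{criterion} is a free Poisson counterpart of the known fact that a variable which equals its conjugate variable relative to an algebra is semicircular and free from that algebra. Commutators of right creation and annihilation operators with rational functions of semicircular variables were studied by Miyagawa \cite{Miy}. The use of traciality to remove the square roots from $\U$ is taken from \cite{Szp}. What we believe to be new is the commutation of $K$ with $\X\V^{-1}$ and the resulting proof.

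Section 2 recalls the definitions and the Fock space realization. Section 3 contains the commutation relations and the freeness criterion. The Lukacs property is deduced in Section 4.

\section{Preliminaries}
A $C^*$-probability space $(\A,\varphi)$ consists of a $C^*$-algebra $\A$ with unit $\I$ and a state $\varphi$. An element $a$ is \emph{centred} if $\varphi(a)=0$. Given two unital subalgebras of $\A$, not necessarily self-adjoint, we call $a_1\cdots a_n$ a \emph{reduced product} of length $n\ge1$ if its factors are centred and are taken alternately from the two subalgebras. The subalgebras are \emph{free} if $\varphi$ vanishes on all reduced products. Elements $\X,\Y$ are free if the polynomial algebras $\C[\X]$ and $\C[\Y]$ are free. In that case the moments of $\X$ and those of $\Y$ determine all joint moments. For further background see \cite{NS}.

The free Poisson distribution with rate $\lambda\ge0$ and jump size $\alpha>0$ is
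\[
\nu(\lambda,\alpha)=(1-\lambda)_+\,\delta_0+
\frac{\sqrt{\left(4\lambda\alpha^2-(x-\alpha(1+\lambda))^2\right)_+}}{2\pi\alpha x}\,dx .
\]
Suppose that self-adjoint $\X$ and $\Y$ are free, with distributions $\nu(\lambda,\alpha)$ and $\nu(\kappa,\alpha)$. Then $\X+\Y$ has distribution $\nu(\lambda+\kappa,\alpha)$. When $\varphi$ is faithful, the spectrum of $\X+\Y$ is the support of this measure. So for $\lambda+\kappa>1$ the sum is positive and invertible, and $\U$ is well defined.

Let $e_1,e_2$ be the standard basis of $\C^2$ and let
\[
\F=\C\Omega\oplus\bigoplus_{n\ge1}(\C^2)^{\otimes n}
\]
be the full Fock space, with the convention $\Omega\otimes\xi=\xi\otimes\Omega=\xi$. We denote by $P$ the orthogonal projection onto $\C\Omega$. The left creation operators $\ell_i\xi=e_i\otimes\xi$ satisfy $\ell_i^*\ell_j=\delta_{ij}\I$ and $\ell_i^*\Omega=0$.

The following realization is standard (see \cite[Lectures 7 and 13]{NS}). We recall its proof for completeness.

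\begin{proposition}\label{model}
Let $\varphi$ be faithful, and let $\A$ be generated as a unital $C^*$-algebra by free self-adjoint $\X$ and $\Y$ with distributions $\nu(\lambda,1)$ and $\nu(\kappa,1)$, where $\lambda,\kappa>0$. Then $\A$ can be identified with a $C^*$-algebra of operators on $\F$ in such a way that $\varphi(a)=\langle a\Omega,\Omega\rangle$ and
\begin{equation}\label{XY}
\X=(\ell_1+\sqrt\lambda\,\I)(\ell_1+\sqrt\lambda\,\I)^*,\qquad
\Y=(\ell_2+\sqrt\kappa\,\I)(\ell_2+\sqrt\kappa\,\I)^*.
\end{equation}
\end{proposition}
\begin{proof}
The GNS representation of $\varphi$ is faithful and is determined by the joint moments of $\X$ and $\Y$. So it suffices to check that the operators \eqref{XY} are free, have the stated distributions, and have $\Omega$ as a cyclic vector.

A centred polynomial in $\ell_i,\ell_i^*$ is a combination of terms $\ell_i^p(\ell_i^*)^q$ with $p+q>0$, so it maps $\ker\ell_i^*$ into $\ell_i\F$. The latter space is orthogonal to $\Omega$ and lies in $\ker\ell_j^*$ for $j\ne i$. Hence reduced products map $\Omega$ into $\Omega^\perp$, which is freeness.

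On the span of $\Omega,e_1,e_1\otimes e_1,\ldots$ the operator $\X$ is the Jacobi matrix with diagonal $\lambda,\lambda+1,\lambda+1,\ldots$ and off-diagonal entries $\sqrt\lambda$. Its Cauchy transform is therefore $(z-\lambda-\lambda g)^{-1}$, where $g=(z-\lambda-1-\lambda g)^{-1}$. This equals $\bigl(z+1-\lambda-\sqrt{(z-1-\lambda)^2-4\lambda}\bigr)/(2z)$, the Cauchy transform of $\nu(\lambda,1)$. The same applies to $\Y$.

Finally, if $\xi$ is a tensor of length $n$, then $\X\xi=\sqrt\lambda\,e_1\otimes\xi$ and $\Y\xi=\sqrt\kappa\,e_2\otimes\xi$ up to tensors of length at most $n$. By induction on $n$, the vector $\Omega$ is cyclic.
\end{proof}

\section{Commutation with a right creation operator}
In this section $\A$, $\X$ and $\Y$ act on $\F$ as in Proposition \ref{model}, the state $\varphi$ is tracial on $\A$, and $\V=\X+\Y$. Define a bounded operator $K$ on $\F$ by
\[
K\xi=\xi\otimes\bigl(\sqrt\lambda\,e_1+\sqrt\kappa\,e_2\bigr).
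\]
From this formula and \eqref{XY} we read off
\begin{equation}\label{vacuum}
K\F\perp\Omega,\qquad \V\Omega=(\lambda+\kappa)\Omega+K\Omega .
\end{equation}

\begin{lemma}\label{comm}
We have $\X K-K\X=\X P$ and $\V K-K\V=\V P$.
\end{lemma}
\begin{proof}
Write $\X=AA^*$ with $A=\ell_1+\sqrt\lambda\,\I$. Since $K$ acts at the right end of a tensor, it commutes with $\ell_1$, and it commutes with $\ell_1^*$ on tensors of positive length. Also $(\ell_1^*K-K\ell_1^*)\Omega=\sqrt\lambda\,\Omega=A^*\Omega$. Thus $AK=KA$ and $A^*K-KA^*=A^*P$, which gives the first identity. In the same way $\Y K-K\Y=\Y P$, and we add the two.
\end{proof}

The next proposition is our main tool.

\begin{proposition}\label{criterion}
The algebras $\C[\V]$ and $\B=\{b\in\A:\ bK=Kb\}$ are free.
\end{proposition}
\begin{proof}
For $q\in\C[\V]$, Lemma \ref{comm} gives $\V Kq\Omega=K\V q\Omega+\varphi(q)\V\Omega$. Together with \eqref{vacuum}, this shows that the space $\C\Omega+K\C[\V]\Omega$ is invariant under $\V$, so it contains $\C[\V]\Omega$. Since $K\F\perp\Omega$, every centred $a\in\C[\V]$ therefore satisfies
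\begin{equation}\label{centred}
a\Omega=Kq\Omega\qquad\text{for some }q\in\C[\V].
\end{equation}

We prove by induction on $n$ that $\varphi(a_1\cdots a_n)=0$ for every reduced product. This is clear for $n=1$, so let $n\ge2$.

\textbf{Case 1: $n$ is odd.} Then $a_1$ and $a_n$ come from the same algebra. With $c=\varphi(a_na_1)$, traciality and the induction hypothesis give
\[
\varphi(a_1\cdots a_n)=\varphi\bigl((a_na_1-c\I)\,a_2\cdots a_{n-1}\bigr)+c\,\varphi(a_2\cdots a_{n-1})=0 .
\]

\textbf{Case 2: $n$ is even.} By traciality we may assume that $a_j\in\B$ for odd $j$ and $a_j\in\C[\V]$ for even $j$. Write $a_n\Omega=Kq\Omega$ as in \eqref{centred}. Since $K\F\perp\Omega$, it is enough to show that
\[
a_1\cdots a_{n-1}Kq\Omega=Ka_1\cdots a_{n-1}q\Omega .
\]
We move $K$ to the left one factor at a time. This requires $a_jK\xi_j=Ka_j\xi_j$ for $1\le j\le n-1$, where $\xi_j=a_{j+1}\cdots a_{n-1}q\Omega$ (so $\xi_{n-1}=q\Omega$). For odd $j$ it holds because $a_j\in\B$. For even $j$ we have $2\le j\le n-2$, and
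\[
\langle\V^k\xi_j,\Omega\rangle=\varphi(\V^k\,a_{j+1}\cdots a_{n-1}\,q)=0\qquad\text{for all }k\ge0 .
\]
Indeed, $a_{j+1}$ and $a_{n-1}$ lie in $\B$, so splitting each of $\V^k$ and $q$ into a scalar and a centred part gives a combination of reduced products of length at most $n-j+1<n$. By Lemma \ref{comm}, $\V K$ and $K\V$ agree on vectors orthogonal to $\Omega$, hence on every $\V^k\xi_j$. It follows that $\V^kK\xi_j=K\V^k\xi_j$ for all $k$, and so $a_jK\xi_j=Ka_j\xi_j$.
\end{proof}

\section{The Lukacs property in free probability}
We can now prove the main theorem of \cite{Szp}.

\begin{theorem}\label{lukacs}
Let $(\A,\varphi)$ be a $C^*$-probability space with a faithful tracial state. Suppose that self-adjoint $\X,\Y\in\A$ are free and have distributions $\nu(\lambda,\alpha)$ and $\nu(\kappa,\alpha)$, with $\lambda+\kappa>1$. Then $\U=(\X+\Y)^{-1/2}\X(\X+\Y)^{-1/2}$ and $\V=\X+\Y$ are free.
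\end{theorem}
\begin{proof}
If $\lambda=0$ or $\kappa=0$, then $\U$ is $0$ or $\I$ and there is nothing to prove. Otherwise we rescale so that $\alpha=1$, and replace $\A$ by the unital $C^*$-algebra generated by $\X$ and $\Y$, which contains $\V^{\pm1/2}$. We are then in the setting of Section 3.

Put $\W=\X\V^{-1}$. Lemma \ref{comm} says that $K\X=\X(K-P)$ and $K\V=\V(K-P)$, so
\[
K\W=\X(K-P)\V^{-1}=\X\V^{-1}K=\W K .
\]
By Proposition \ref{criterion}, $\W$ and $\V$ are free. The algebra automorphism $a\mapsto\V^{-1/2}a\V^{1/2}$ of $\A$ preserves the trace $\varphi$, fixes $\V$ and sends $\W$ to $\U$. Hence $\U$ and $\V$ are free.
\end{proof}

\begin{remark}
The number of summands played no role. Let $\X_1,\ldots,\X_d$ be free, with distributions $\nu(\lambda_i,\alpha)$, where $\lambda_i>0$ and $\sum_i\lambda_i>1$, and let $\V=\sum_i\X_i$. On the Fock space over $\C^d$ take $K\xi=\xi\otimes\sum_i\sqrt{\lambda_i}\,e_i$. Then every $\X_i\V^{-1}$ belongs to $\B$, so $\V$ is free from the algebra generated by all the $\V^{-1/2}\X_i\V^{-1/2}$. This recovers the multivariate Lukacs property \cite[Theorem 4.3]{EHH}.
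\end{remark}

\begin{remark}
The argument resembles the classical one through Basu's theorem \cite{Basu}, by which every scale invariant function of independent Gamma variables with a common scale is independent of their sum. The generator of scaling is the derivation with $X\mapsto X$ and $Y\mapsto Y$. Its role is played here by the derivation $a\mapsto aK-Ka$, which sends $\X$ to $\X P$ and $\Y$ to $\Y P$, and whose kernel is $\B$.
\end{remark}

\end{document}
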